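\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[mathscr]{eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\newcommand{\CL}{\mathscr L}
\newcommand{\CY}{\mathscr Y}
\newcommand{\T}{\mathscr T}
\newcommand{\SP}{\mathrm{sp}}
\newcommand{\MP}{\mathrm{mp}}
\newcommand{\C}{\mathrm C}
\newcommand{\Db}{\overline{\mathrm D}}
\newcommand{\Eb}{\overline{\mathrm E}}
\newcommand{\Gb}{\overline{\mathrm G}}
\newcommand{\rp}{\triangleright}
\newcommand{\lp}{\triangleleft}
\newcommand{\Ploscica}{Plo\v{s}\v{c}ica}

\title{A short route to canonical extensions of bounded lattices\\ via partial maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

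\begin{abstract}
Craig, Haviar and Priestley proved that the maximal partial edge-preserving maps from \Ploscica's dual graph of a bounded lattice into the two-element chain form its canonical extension. They also proved that, on the larger graph of Allwein and Hartonas, this construction factorises the canonical extension functor through two functors acting by composition. We give short, self-contained proofs of both theorems. A single De Morgan law for polars, valid on both graphs, yields the embedding, its density and the lifting of homomorphisms. No representation theorem and no earlier construction of the canonical extension is assumed, and topology is needed only for those assertions which mention it.
\end{abstract}

\section{Introduction}\label{intro}

The canonical extension of a bounded distributive lattice can be read off from its Priestley space: it consists of all order-preserving maps from that space into $\{0,1\}$, continuous or not \cite{GJ94}. For an arbitrary bounded lattice $L$, the canonical extension $L^\delta$ was introduced by Gehrke and Harding \cite{GH01}, who built it from a polarity between filters and ideals. Craig, Haviar and Priestley \cite{CHP} showed that the distributive description survives if total maps give way to partial ones. They established two principal results.

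The first \cite[Theorem 3.11]{CHP} concerns the graph of maximal partial homomorphisms $L\to\{0,1\}$, which underlies \Ploscica's form \cite{Pl95} of Urquhart's representation \cite{U78}. It says that the maximal partial edge-preserving maps from this graph into $\{0,1\}$ form $L^\delta$. The second \cite[Theorem 4.17]{CHP} uses the graph of all disjoint filter-ideal pairs, taken from the duality of Allwein and Hartonas \cite{AH93}. It says that the functor $^\delta$ factorises as in Fig.~\ref{fig:square}, where $\flat$ discards the topology and $\Db$ and $\Gb$ act on morphisms by composition, and that $\Db$ has an adjoint which recovers $L$. These results are proved in full below, as Theorems~\ref{canext} and~\ref{main}.

\begin{figure}[ht]
\[
\begin{CD}
\CL @>{\Db}>> \CY_\T\\
@V{\delta}VV @VV{\flat}V\\
\CL^+ @<<{\Gb}< \CY
\end{CD}
\]
\caption{The factorisation to be established}\label{fig:square}
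\end{figure}

In \cite{CHP} the embedding is supplied by \Ploscica's representation theorem. Density comes from a series of lemmas on Urquhart's two quasi-orders, and compactness from the compactness of the dual space. The result is then carried to the larger graph by a specially constructed isomorphism, and morphisms require a further series of lemmas. Subsequent work links the construction to polarities: see Craig and Haviar \cite{CH14}, Craig's thesis \cite{Cr12}, and Craig, Gouveia and Haviar \cite{CGH15}. The shortest alternative proof we know how to assemble from the literature goes that way. One translates into a polarity and invokes the existence theorem of Gehrke and Harding. For \Ploscica's graph one also invokes their theorem that maximal pairs supply enough completely irreducible elements \cite[Lemma 3.4]{GH01}. Morphisms again need an argument of their own.

Our proof stays on the graph and uses only one of its properties, namely that each disjoint filter-ideal pair extends to a vertex. Both graphs have this property, so they can be treated together. In any graph, polars convert unions into intersections. The extension property gives, in a few lines, one case of the opposite De Morgan law:
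\[
\Big(\bigcap_{a\in S}W_a\Big)^{\rp}=\bigcup_{a\in S}V_a
\qquad\text{for non-empty $S\subseteq L$ closed under $\wedge$.}
\]
Here $W_a$ and $V_a$ are the sets of vertices sending $a$ to $1$ and to $0$, and $A^\rp$ is the set of vertices receiving no edge from $A$. We use this law three times. For a singleton $S$ it shows that evaluation maps are maximal. For a filter it gives density. For the image of a filter under a homomorphism it shows that homomorphisms lift. Compactness is the extension property itself. The only theorems we assume are Zorn's Lemma and, for the adjunction alone, Tychonoff's Theorem.

The theorems belong to \cite{CHP}, and the ingredients have a history too. Lemma~\ref{polar} is Birkhoff's theory of polarities \cite[\S32]{Bi40}, applied to graphs as in \cite{Pl95,CH14}. Producing an edge by extending a disjoint pair is a device of \cite{U78,Pl95}, where the singleton case of our law appears. Related steps occur inside the proofs of \cite[Propositions 3.6 and 4.12]{CHP}. Our checks of density and compactness are modelled on those for the filter-ideal polarity in \cite{GH01}. Maps which pull stable pairs back to stable pairs were studied for polarities by Ern\'e \cite{Er05} and by Goldblatt \cite{Go19}, who also treats the duals of lattice homomorphisms. Our contribution is to isolate the law above and derive the whole construction from it. For the wider setting we refer to Holliday \cite{Ho22}, who uses the larger graph with another topology, and to the comparative study \cite{BCM}.

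Section~\ref{prelim} introduces the graphs, Section~\ref{objects} constructs the canonical extension, and Section~\ref{cat} adds morphisms.

\section{The setting for the construction}\label{prelim}

Lattices are bounded, homomorphisms preserve the bounds, and filters and ideals are non-empty. An embedding $e$ of $L$ into a complete lattice is \emph{dense} if every element of that lattice is both a join of meets and a meet of joins of elements of $e[L]$. It is \emph{compact} if, whenever $S,T\subseteq L$ and $\bigwedge e[S]\le\bigvee e[T]$, there are finite $S'\subseteq S$ and $T'\subseteq T$ with $\bigwedge S'\le\bigvee T'$. An embedding with both properties is a \emph{canonical extension} of $L$.

For a partial map $f$ into $\{0,1\}$ we put $f^1=f^{-1}(1)$ and $f^0=f^{-1}(0)$, and we identify $f$ with the pair $(f^1,f^0)$. Composites are defined wherever they make sense, so that $(f\circ\alpha)^i=\alpha^{-1}(f^i)$ for $i=0,1$.

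By a \emph{graph} we mean a set $X$ with a reflexive relation $E$. A partial map $\varphi$ from $X$ into the chain $0<1$ preserves $E$ precisely when no edge runs from $\varphi^1$ to $\varphi^0$. If, in addition, $\varphi$ has no proper $E$-preserving extension, it is called an \emph{MPE}. We write $\C(X)$ for the set of MPE's, with $\varphi\le\psi$ meaning $\varphi^1\subseteq\psi^1$. The \emph{polars} of $A\subseteq X$ are
\[
A^\rp=\{\,g\in X\mid (f,g)\notin E\text{ for all }f\in A\,\},\qquad
A^\lp=\{\,f\in X\mid (f,g)\notin E\text{ for all }g\in A\,\}.
\]
Both operations reverse inclusions and turn unions into intersections. Throughout, `dually' means that we exchange $0$ with $1$, reverse all edges, and reverse the order of each lattice.

\begin{lem}\label{polar}
Let $X$ be a graph.
\begin{itemize}
\item[\upshape(i)] A pair $(A,B)$ of subsets of $X$ is an MPE if and only if $B=A^\rp$ and $A=B^\lp$.
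\item[\upshape(ii)] $\C(X)$ is a complete lattice, in which
$(\bigwedge_i\varphi_i)^1=\bigcap_i\varphi_i^1$ and $(\bigvee_i\varphi_i)^0=\bigcap_i\varphi_i^0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) If no edge runs from $A$ to $B$, then $A\cap B=\emptyset$ by reflexivity. So the partial $E$-preserving maps are the pairs with $B\subseteq A^\rp$, or equivalently $A\subseteq B^\lp$. Such a pair is extended by $(A,A^\rp)$ and by $(B^\lp,B)$, so maximality forces both equations. Conversely, if the equations hold and $(A',B')$ is an $E$-preserving extension, then $B'\subseteq (A')^\rp\subseteq A^\rp=B$, and dually $A'\subseteq A$.

(ii) By (i), an MPE is determined by either of its two sets, and $\varphi^1\subseteq\psi^1$ if and only if $\psi^0\subseteq\varphi^0$. The inclusions $B\subseteq B^{\lp\rp}$ and $A\subseteq A^{\rp\lp}$ give $B^{\lp\rp\lp}=B^\lp$, so $(B^\lp,B^{\lp\rp})$ is an MPE for every $B$. For $B=\bigcup_i\varphi_i^0$ we have $B^\lp=\bigcap_i\varphi_i^1$, and this MPE is therefore the meet. Joins are obtained dually.
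\end{proof}

We call a total map $\alpha\colon X\to Y$ between graphs \emph{stable} if $\varphi\circ\alpha\in\C(X)$ for all $\varphi\in\C(Y)$. Identities and composites of stable maps are stable. Since inverse images commute with intersections, Lemma~\ref{polar}(ii) has the following consequence.

\begin{cor}\label{complete}
If $\alpha\colon X\to Y$ is stable, then $-\circ\alpha\colon\C(Y)\to\C(X)$ preserves all meets and joins.
\end{cor}

Now let $L$ be a lattice. A \emph{partial homomorphism} on $L$ is a homomorphism from a $0,1$-sublattice of $L$ into $\{0,1\}$. Let $\MP(L)$ be the set of those having no proper extension. Let $\SP(L)$ be the set of pairs $(F,I)$ consisting of a filter and an ideal which are disjoint. Each such pair is a partial homomorphism (a \emph{special} one, in the terminology of \cite{CHP}), since $a\in F$ and $b\in I$ imply $a\vee b\in F$ and $a\wedge b\in I$. Every set of partial homomorphisms is a graph under \Ploscica's relation
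\[
(f,g)\in E\iff f^1\cap g^0=\emptyset .
\]
We say that $X\subseteq\SP(L)$ is \emph{cofinal} if every member of $\SP(L)$ is extended by a member of $X$. Of course $\SP(L)$ is cofinal.

\begin{lem}\label{cofinal}
$\MP(L)$ is a cofinal subset of\/ $\SP(L)$.
\end{lem}

\begin{proof}
For a partial homomorphism $f$, the up-set ${\uparrow}f^1$ is a filter and the down-set ${\downarrow}f^0$ is an ideal. They are disjoint because $f$ preserves order. Thus $f$ has an extension in $\SP(L)$, and so $\MP(L)\subseteq\SP(L)$. Cofinality follows from Zorn's Lemma, as the union of a non-empty chain of partial homomorphisms is a partial homomorphism.
\end{proof}

\section{Canonical extensions constructed from cofinal graphs}\label{objects}

Fix a lattice $L$ and a cofinal set $X\subseteq\SP(L)$. For $a\in L$ let
\[
W_a=\{\,f\in X\mid a\in f^1\,\},\qquad V_a=\{\,f\in X\mid a\in f^0\,\}.
\]
The \emph{evaluation map} $f\mapsto f(a)$ is the pair $e_a=(W_a,V_a)$, and we write $e$ for the assignment $a\mapsto e_a$. Everything rests on the next lemma.

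\begin{lem}[De Morgan law]\label{key}
Let $S,T\subseteq L$ be non-empty, with $S$ closed under $\wedge$ and $T$ closed under $\vee$. Then
\[
\Big(\bigcap_{a\in S}W_a\Big)^{\rp}=\bigcup_{a\in S}V_a
\qquad\text{and}\qquad
\Big(\bigcap_{a\in T}V_a\Big)^{\lp}=\bigcup_{a\in T}W_a .
\]
\end{lem}

\begin{proof}
Let $g\in X$. If $g\in V_a$ for some $a\in S$, then no edge runs from $W_a$ to $g$. Otherwise the filter ${\uparrow}S$ misses the ideal $g^0$, so some $f\in X$ extends $({\uparrow}S,g^0)$. Then $f\in\bigcap_{a\in S}W_a$. Also $(f,g)\in E$, because $g^0\subseteq f^0$. This proves the first equation, and the second is dual.
\end{proof}

Taking $S=T=\{a\}$ gives $W_a^\rp=V_a$ and $V_a^\lp=W_a$, so $e_a\in\C(X)$. Moreover
\[
W_{a\wedge b}=W_a\cap W_b,\qquad V_{a\vee b}=V_a\cap V_b,\qquad W_1=V_0=X .
\]
By Lemma~\ref{polar}(ii), therefore, $e\colon L\to\C(X)$ is a homomorphism.

\begin{prop}[Compactness]\label{compact}
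The homomorphism $e$ is a compact embedding.
\end{prop}

\begin{proof}
Let $S,T\subseteq L$, and suppose that $\bigwedge S'\le\bigvee T'$ fails for all finite $S'\subseteq S$ and $T'\subseteq T$. Then the filter generated by $S$ misses the ideal generated by $T$, so some $f\in X$ is $1$ on $S$ and $0$ on $T$. By Lemma~\ref{polar}(ii), the value at $f$ of $\bigwedge e[S]$ is $1$ and that of $\bigvee e[T]$ is $0$. Hence $\bigwedge e[S]\nleqslant\bigvee e[T]$. The case of singletons shows that $a\nleqslant b$ implies $e_a\nleqslant e_b$, so $e$ is injective.
\end{proof}

\begin{prop}[Density]\label{dense}
Every $\varphi\in\C(X)$ satisfies
\[
\varphi=\bigvee_{f\in\varphi^1}\bigwedge e[f^1]=\bigwedge_{g\in\varphi^0}\bigvee e[g^0].
\]
\end{prop}

\begin{proof}
Let $f\in X$. By Lemma~\ref{polar}, and Lemma~\ref{key} with $S=f^1$,
\[
\Big(\bigwedge e[f^1]\Big)^0=\Big(\bigcap_{a\in f^1}W_a\Big)^\rp=\bigcup_{a\in f^1}V_a=\{f\}^\rp .
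\]
So the join of these meets over $f\in\varphi^1$ takes the value $0$ exactly on $\bigcap_{f\in\varphi^1}\{f\}^\rp=(\varphi^1)^\rp=\varphi^0$. It therefore equals $\varphi$. The other formula is dual.
\end{proof}

Together with Lemma~\ref{cofinal}, the two propositions prove the first of our main theorems. It contains both Theorem~3.11 and Corollary~4.8 of \cite{CHP}.

\begin{thm}[Canonical extension]\label{canext}
Let $L$ be a bounded lattice and let $X$ be $\MP(L)$, or $\SP(L)$, or any other cofinal subset of\/ $\SP(L)$. Then $\C(X)$, with the embedding $a\mapsto e_a$, is a canonical extension of $L$.
\end{thm}

\section{The categorical form of the construction}\label{cat}

For $f,g\in\SP(L)$ write $f\le_1g$ if $f^1\subseteq g^1$, and $f\le_2g$ if $f^0\subseteq g^0$. From the definition of $E$ we see that, in any subgraph of $\SP(L)$, each set $B^\lp$ is $\le_1$-increasing and each set $A^\rp$ is $\le_2$-increasing. In particular this holds for $\varphi^1$ and $\varphi^0$, respectively, when $\varphi$ is an MPE.

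Let $u\colon L\to K$ be a homomorphism. Inverse images under $u$ of filters and ideals are filters and ideals, so $f\mapsto f\circ u$ sends $\SP(K)$ into $\SP(L)$. Our third use of the De Morgan law shows that this map is stable.

\begin{prop}\label{lift}
Let $u\colon L\to K$ be a homomorphism and let $X\subseteq\SP(K)$ be cofinal. Then the map $\alpha\colon X\to\SP(L)$ given by $\alpha(f)=f\circ u$ is stable, and $e_a\circ\alpha=e_{u(a)}$ for all $a\in L$.
\end{prop}

\begin{proof}
The last assertion holds because both sides send $f$ to $f(u(a))$. Let $\varphi\in\C(\SP(L))$. As $\varphi^1$ is $\le_1$-increasing, $f\circ u\in\varphi^1$ if and only if $h^1\subseteq u^{-1}(f^1)$ for some $h\in\varphi^1$. In other words,
\[
(\varphi\circ\alpha)^1=\bigcup_{h\in\varphi^1}\ \bigcap_{a\in h^1}W_{u(a)} .
\]
Each set $u[h^1]$ is non-empty and closed under $\wedge$. Lemma~\ref{key}, applied in $X$, thus gives
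\[
\big((\varphi\circ\alpha)^1\big)^\rp=\bigcap_{h\in\varphi^1}\ \bigcup_{a\in h^1}V_{u(a)} .
\]
A vertex $g$ lies in the right-hand side exactly when $(g\circ u)^0$ meets $h^1$ for every $h\in\varphi^1$, that is, when $\alpha(g)\in(\varphi^1)^\rp=\varphi^0$. Hence $((\varphi\circ\alpha)^1)^\rp=(\varphi\circ\alpha)^0$. Dually, $((\varphi\circ\alpha)^0)^\lp=(\varphi\circ\alpha)^1$, and so $\varphi\circ\alpha$ is an MPE.
\end{proof}

In view of Corollary~\ref{complete}, we have already lifted $u$ to a complete homomorphism between canonical extensions. It remains to match this with the categories used in \cite{CHP} and to obtain the adjunction.

An \emph{$\CL$-graph} is a graph of the form $\SP(L)$. On its subsets one has Urquhart's operations
\[
\ell(A)=\{\,f\mid f\nleqslant_1g\text{ for all }g\in A\,\},\qquad
r(A)=\{\,f\mid f\nleqslant_2g\text{ for all }g\in A\,\}.
\]
In \cite{CHP} a map $\alpha$ between $\CL$-graphs is an \emph{$\CL$-graph morphism} if
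\begin{itemize}
\item[(M1)] $\alpha$ preserves $\le_1$ and $\le_2$;
\item[(M2)] $\alpha^{-1}(r(A))=r(\alpha^{-1}(A))$ whenever $A=\ell r(A)$;
\item[(M3)] $\alpha^{-1}(\ell(B))=\ell(\alpha^{-1}(B))$ whenever $B=r\ell(B)$.
\end{itemize}

\begin{lem}\label{morphisms}
A map between $\CL$-graphs is an $\CL$-graph morphism if and only if it is stable.
\end{lem}

\begin{proof}
We claim that $r(A)=A^\rp$ when $A$ is $\le_1$-increasing. If $g\le_2f\in A$, then $(f,g)\in E$. Conversely, if $f\in A$ and $(f,g)\in E$, then the vertex $h=(f^1,g^0)$ lies in $A$ and $g\le_2h$. This proves the claim. Dually, $\ell(B)=B^\lp$ when $B$ is $\le_2$-increasing.

Like $B^\lp$ and $A^\rp$, the sets $\ell(B)$ and $r(A)$ are always $\le_1$-increasing and $\le_2$-increasing, respectively. So by Lemma~\ref{polar}(i) the MPE's are exactly the pairs $(A,B)$ with $B=r(A)$ and $A=\ell(B)$. Thus (M2) and (M3) together say that $(\alpha^{-1}(A),\alpha^{-1}(B))$ is an MPE whenever $(A,B)$ is, which is stability.

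Finally, stability implies (M1). If $f\le_1g$ and $a\in\alpha(f)^1$, then $f$ lies in the $\le_1$-increasing set $(e_a\circ\alpha)^1$. Hence so does $g$, and $a\in\alpha(g)^1$. The argument for $\le_2$ is dual.
\end{proof}

Let $\Db(L)$ be the graph $\SP(L)$ with the topology $\T$ for which the sets $W_a$ and $V_a$ form a closed subbasis. A \emph{partial morphism} on $\Db(L)$ is a continuous partial $E$-preserving map $\varphi$, with closed domain, into the discrete chain $\{0,1\}$. The topological requirements amount to $\varphi^1$ and $\varphi^0$ being closed. A partial morphism not properly extended by another is an \emph{MPM}. The next proof is the usual separation argument (cf.\ \cite[Lemma 1.5]{Pl95}), shortened by running it in a finer topology.

\begin{prop}\label{mpm}
The MPM's on $\Db(L)$ are exactly the maps $e_a$, for $a\in L$.
\end{prop}

\begin{proof}
Each $e_a$ is both a partial morphism and an MPE, so it is an MPM. It suffices to show that every partial morphism $\varphi$ is extended by some $e_a$.

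Regard $\SP(L)$ as a subset of the product $\{0,1,\text{undefined}\}^L$ of discrete spaces. It is closed, being defined by conditions on at most three coordinates each. The induced topology is therefore compact. It makes all the sets $W_a$ and $V_a$ clopen, so it is finer than $\T$, and $\varphi^1$ and $\varphi^0$ are compact in it.

Let $f\in\varphi^1$. As no edge runs from $f$ to $\varphi^0$, the sets $V_a$ with $a\in f^1$ cover $\varphi^0$. This cover is directed, since $V_a\cup V_b\subseteq V_{a\wedge b}$. Hence $f^1$ meets the ideal $J=\{\,a\in L\mid\varphi^0\subseteq V_a\,\}$. Consequently the sets $W_a$ with $a\in J$ cover $\varphi^1$. This cover is also directed, since $W_a\cup W_b\subseteq W_{a\vee b}$. So $\varphi^1\subseteq W_a$ for some $a\in J$, and $e_a$ extends $\varphi$.
\end{proof}

We can now specify the categories in Fig.~\ref{fig:square}. We write $\CL$ for bounded lattices with homomorphisms, and $\CL^+$ for complete lattices with complete homomorphisms. The category $\CY$ consists of the $\CL$-graphs and $\CL$-graph morphisms, and $\CY_\T$ of the spaces $\Db(L)$ and continuous $\CL$-graph morphisms. These are categories by Lemma~\ref{morphisms}.\footnote{We follow the formal definition in \cite{CHP}. That paper also describes these as full subcategories of graphs, but preservation of $E$ alone is too weak. For the chain $0<a<1$, a constant map $\alpha$ with value $(\{1\},\{0\})$ preserves $E$, whereas $e_a\circ\alpha$ is empty.}
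On objects, let $\Gb(Y)=\C(Y)$, and let $\Eb(Y)$ be the set of MPM's on $Y$, ordered as in $\C(Y)$. On morphisms, each of $\Db$, $\Eb$ and $\Gb$ acts contravariantly by composition:
\[
\Db(u)=-\circ u,\qquad \Eb(\alpha)=-\circ\alpha,\qquad \Gb(\alpha)=-\circ\alpha .
\]
Recall that the functor $^\delta$ sends $u\colon L\to K$ to the map $u^\delta\colon L^\delta\to K^\delta$ given by
\begin{equation}\label{udelta}
u^\delta(x)=\bigvee_{p}\ \bigwedge\{\,e_{u(a)}\mid a\in L,\ p\le e_a\,\},
\end{equation}
where $p$ ranges over the elements below $x$ which are meets of elements of $e[L]$ (see \cite{GH01}).

\begin{thm}[Factorisation]\label{main}
With the definitions above:
\begin{itemize}
\item[\upshape(i)] $\Db\colon\CL\to\CY_\T$ and $\Gb\colon\CY\to\CL^+$ are contravariant functors;
\item[\upshape(ii)] $\Eb\colon\CY_\T\to\CL$ is a contravariant functor, right adjoint to $\Db\colon\CL\to\CY_\T^{\mathrm{op}}$, and the unit consists of the evaluation maps $\eta_L\colon a\mapsto e_a$, which are isomorphisms;
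\item[\upshape(iii)] $\Gb\circ\flat\circ\Db$ is the canonical extension functor, so that Fig.~{\upshape\ref{fig:square}} commutes.
\end{itemize}
\end{thm}

\begin{proof}
Maps defined by composition respect identities and composites, so functoriality only requires that they land in the right place.

(i) By Proposition~\ref{lift} and Lemma~\ref{morphisms}, $\Db(u)$ is an $\CL$-graph morphism. It is continuous because the inverse images of $W_a$ and $V_a$ are $W_{u(a)}$ and $V_{u(a)}$. By Lemma~\ref{morphisms} and Corollary~\ref{complete}, each $\Gb(\alpha)$ is a complete homomorphism.

(ii) By Theorem~\ref{canext} and Proposition~\ref{mpm}, $\Eb\,\Db(L)$ is a $0,1$-sublattice of $\C(\SP(L))$ and $\eta_L$ is an isomorphism onto it. Let $\alpha\colon\Db(K)\to\Db(L)$ be a morphism in $\CY_\T$. Each $e_a\circ\alpha$ is an MPE by stability and a partial morphism by continuity, and hence an MPM. So $\Eb(\alpha)$ is well defined, and it is a homomorphism because it is a restriction of $\Gb(\alpha)$.

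For a homomorphism $u\colon L\to K$, the equations $\alpha=\Db(u)$ and $\Eb(\alpha)\circ\eta_L=\eta_K\circ u$ are equivalent: both say that $\alpha(f)(a)=f(u(a))$ for all $f$ and $a$, with either side defined when the other is. This shows first that $\eta$ is natural. Next, every object of $\CY_\T$ has the form $\Db(K)$, and every homomorphism $v\colon L\to\Eb\,\Db(K)$ equals $\eta_K\circ u$ for exactly one $u$. So there is exactly one $\alpha$ with $\Eb(\alpha)\circ\eta_L=v$, namely $\Db(u)$. This is the universal property of the unit.

(iii) On objects this is Theorem~\ref{canext}. For $u\colon L\to K$, the map $\Gb\flat\Db(u)$ is a complete homomorphism by (i), and it sends $e_a$ to $e_{u(a)}$ by Proposition~\ref{lift}. By density, each $x$ equals $\bigvee_p\bigwedge\{\,e_a\mid p\le e_a\,\}$, with $p$ as in \eqref{udelta}. Applying $\Gb\flat\Db(u)$ to this expression yields $u^\delta(x)$.
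\end{proof}

Although we have not needed it, the isomorphism between the two constructions \cite[Theorem 4.7]{CHP} also follows quickly.

\begin{cor}
For every cofinal $X\subseteq\SP(L)$, restriction to $X$ is an isomorphism from $\C(\SP(L))$ onto $\C(X)$ which preserves the evaluation maps.
\end{cor}

\begin{proof}
By Corollary~\ref{complete}, and Proposition~\ref{lift} with $u$ the identity, restriction is a complete homomorphism sending $e_a$ to $e_a$. It is surjective by density. Suppose that $\varphi\nleqslant\psi$ in $\C(\SP(L))$. Choose $f\in\varphi^1\setminus\psi^1$, then $g\in\psi^0$ with $(f,g)\in E$, and then $h\in X$ extending $(f^1,g^0)$. Since $f\le_1h$ and $g\le_2h$, we have $\varphi(h)=1$ and $\psi(h)=0$. So restriction is injective.
\end{proof}

\end{document}
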